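\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem}
\newcommand{\para}[1]{\par\bigskip\noindent\refstepcounter{thm}{\bf(\thethm) #1.}\ }
\newcommand{\step}[2]{\par\medskip\noindent\underline{Step #1} {\bf(#2):}\ }
\newcommand{\pf}{\noindent Proof: }

\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\XX}{\mathcal X}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\aaa}{\mathfrak a}
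\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\ST}{O^{st}}
\newcommand{\tran}{{}^t}

\title{An elementary proof of the Fundamental Lemma\\ for stable twisted Endoscopy of Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $F$ be a $p$-adic field with $p\ne2$. In \cite[Cor.~7.10]{BWW} Ballmann, Weissauer and Weselmann prove the fundamental lemma for the stable lift from $\Sp_4$ to twisted $\PGL_5$: matching semisimple elements $\delta$ and $\eta$ satisfy
\[
\ST_\delta(1,\widetilde{\PGL}_5)=\ST_\eta(1,\Sp_4).
\]
Their proof rests on the case by case evaluation of orbital integrals in Flicker's memoir \cite{Fl}. The aim of this note is a short proof in which no orbital integral is evaluated. The rank plays no role in it, so it applies to all three series of lifts studied in \cite{BWW}:
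\[
\begin{array}{lll}
 & H & \tilde G=G\rtimes\langle\Theta\rangle\\[2pt]
\text{(I)}\quad & \Sp_{2n} & \PGL_{2n+1}\rtimes\langle\Theta\rangle\\
\text{(II)} & \GSpin_{2n+1}\quad & (\GL_{2n}\times\Gm)\rtimes\langle\Theta\rangle\\
\text{(III)} & \Sp_{2n} & \SO_{2n+2}\rtimes\langle\Theta\rangle=\Or_{2n+2}.
\end{array}
\]

\begin{main}
In each of the three cases, for every $n$ and every $p\neq2$, matching semisimple elements $\delta\in G(F)\Theta$ and $\eta\in H(F)$ satisfy $\ST_\delta(1,\tilde G)=\ST_\eta(1,H)$. In case {\em(III)} the right hand side is $0$ if $\eta$ matches no $\delta$.
\end{main}

In \cite[6.7, 7.11, 8.8]{BWW} these statements are conditional on the $BC$-conjecture \cite[5.3]{BWW}, which is available there for $n\le2$. It asserts that
\begin{equation}\tag{$BC_n$}
\ST_u(1,\SO_{2n+1})=\ST_v(1,\Sp_{2n})
\end{equation}
for regular semisimple topologically unipotent elements with the same eigenvalues $\ne1$. This is the heart of the matter, and we prove it in Theorem \ref{BC}.

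The results themselves are known today. $(BC_n)$ is a case of Waldspurger's non-standard fundamental lemma \cite{Wa2}. Ng\^o \cite{Ngo} proved that lemma over function fields of large characteristic by means of the Hitchin fibration. Waldspurger's work \cite{Wa1,Wa2} carries it to $p$-adic fields with $p$ large, and the twisted fundamental lemma for the remaining $p$ is obtained in \cite{LMW,LW}. None of this is used below. For other fundamental lemmas there are local proofs based on the Fourier transform and the Weil representation, see \cite{BP}, \cite{Xi} and \cite{MW}. We know of no earlier local proof of $(BC_n)$ for general $n$.

Our argument runs as follows. To an elliptic stable class in $\Sp_{2k}$ we attach a function $K$ on $\so_{2n+1}(\OO)$, for all $n$ at once. It is a sum of Gauss integrals indexed by the conjugacy classes in the stable class. The integral of $K$ is zero for $n<k$. For $n=k$ it is the orthogonal side of $(BC_k)$, up to an explicit factor, and for $n\to\infty$ it tends to the symplectic side (chapter \ref{Gauss}). Liouville's theorem, applied to a generating function, determines its dependence on $n$ and so equates the two sides (chapter \ref{BCchap}). The remaining chapters deduce the twisted identities by decomposing lattices.

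The Gauss integrals are truncated versions of Przebinda's Cauchy--Harish-Chandra integral \cite{Pr,LP}. Factoring a generating function by Fitting's lemma is a familiar device for counting matrices over finite fields \cite{FH,Fu}. The reduction in chapters \ref{Jordan}--\ref{ChapSO} is in substance that of \cite{BWW}, which builds on Kazhdan's descent \cite{Ka}; we give a shorter, complete version of it. Apart from textbook material we quote the properties of the Weil index (\ref{Weil}), a theorem of Steinberg, the spinor norm formula of Zassenhaus and, for singular elements only, the constant term of the Shalika germ expansion (\ref{germ}).

\section{Stable endoscopy and matching}

\para{Notations}
We write $\OO$ for the integers of $F$, $\varpi$ for a uniformizer and $q$ for the order of the residue field. We fix a unit $\nu$ which is not a square, and a character $\psi$ of $F$ which is trivial on $\OO$ but not on $\varpi^{-1}\OO$. Put
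\[
\rho_n=\prod_{i=1}^n(1-q^{-2i})=q^{-n(2n+1)}\,|\SO_{2n+1}(\OO/\varpi)|.
\]
In each positive rank there are two unimodular symmetric lattices, distinguished by the discriminant. In odd rank they are the sum of squares and its multiple by $\nu$, and both have the split group $\SO_{2n+1}$. A polynomial $P\in F[x]$ will be called {\em symplectic} if $P=\prod_{i=1}^n(x-t_i)(x-t_i^{-1})$ with $t_i\in\bar F^\times$.

\para{Bilinear forms}\label{bil}
On $\GL_N$ and $\PGL_N$ let $\Theta(g)=J\,\tran g^{-1}J^{-1}$, where $J$ is antidiagonal with entries $1,-1,1,\dots$. We identify $s\Theta$ with the bilinear form $h=sJ$, so that conjugation becomes $h\mapsto g\,h\,\tran g$. The operator $\gamma_h$ defined by $h(w,v)=h(v,\gamma_hw)$ is an isometry of $h$, and it is semisimple exactly when $s\Theta$ is. Symmetrizing or antisymmetrizing gives
\begin{equation}\label{bpm}
b^\pm(v,w)=h(v,w)\pm h(w,v)=h\bigl(v,(1\pm\gamma_h)w\bigr).
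\end{equation}
Conversely, let $\gamma$ be an isometry of a symmetric resp.\ alternating form $b^\pm$, with $1\pm\gamma$ invertible. Then $h(v,w)=b^\pm(v,(1\pm\gamma)^{-1}w)$ satisfies $\gamma_h=\gamma$ and (\ref{bpm}). So on this locus $h$ and $(b^\pm,\gamma)$ are equivalent data, over $F$ as well as over $\OO$.

In case (II) we have $\Theta(g,a)=(\Theta(g),a\det g)$. The elements of $G\Theta$ are pairs $(h,a)$, and $(g,z)\in G$ sends $(h,a)$ to $(g\,h\,\tran g,\,a/\det g)$. In case (III), $G\Theta$ is the set of orthogonal matrices of determinant $-1$ for the split form.

\para{Matching elements}\label{match}
Matching is the bijection between semisimple classes over $\bar F$ which is induced by the isomorphism from the $\Theta$-coinvariants of the diagonal torus of $G$ to the diagonal torus of $H$ \cite[1.11--1.16]{BWW}. Explicitly:
\begin{itemize}
\item[(I)] $h$ matches $\eta$ iff $\gamma_h$ and $\eta$ have characteristic polynomials $(x-1)P$ and $P$.
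\item[(II)] If $(h,a)$ matches $\eta$, then $-\gamma_h$ and the image of $\eta$ in $\SO_{2n+1}$ have characteristic polynomials $P$ and $(x-1)P$, and the multiplier of $\eta$ is $\mu=a^2\det h$. Moreover $(h,-a)$ matches $-\eta$. The invariants $(P,\mu)$ determine the class of $\eta$ up to sign.
\item[(III)] $\delta$ matches $\eta$ iff they have characteristic polynomials $(x^2-1)P$ and $P$.
\end{itemize}
In all cases $P$ is symplectic of degree $2n$. Elements $u\in\SO_{2n+1}(F)$ and $v\in\Sp_{2n}(F)$ are {\em $BC$-matching} if they are semisimple with characteristic polynomials $(x-1)P$ and $P$.

\section{Orbital integrals}

\para{Stable orbital integrals}\label{defST}
For semisimple $\delta\in\tilde G(F)$ let $G_\delta$ be the centralizer in $G$ and $I_\delta$ its identity component. With $\vol G(\OO)=1$ put
\[
\ST_\delta(1,\tilde G)=\sum_{\delta'}e(I_{\delta'})\int_{G(F)/G_{\delta'}(F)}1_{\tilde G(\OO)}(g\delta'g^{-1})\,dg ,
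\]
and similarly for connected groups. Here $\delta'$ represents the $G(F)$-classes of rational elements in the $G(\bar F)$-class of $\delta$. The Kottwitz sign $e(I)$ is $-1$ raised to the difference of the $F$-ranks of $I$ and of its quasisplit inner form. The measure on $G_{\delta'}(F)$ extends the following measure on $I_{\delta'}(F)$.

\para{Measures}\label{meas}
Each connected centralizer that we meet is a product, in case (II) after dividing by the central $\Gm$. Its factors are the special orthogonal or symplectic groups of the eigenspaces for $\pm1$, and unitary or general linear groups over extensions of $F$, which belong to the other eigenvalues. We give $\OO^\times$, $\SO_{2r+1}(\OO)$ and $\Sp_{2r}(\OO)$ the volume $1$. On every other factor we fix an arbitrary Haar measure. The only requirement is that inner forms carry compatible measures, i.e.\ measures defined by the same invariant differential form.

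For strongly regular elements all signs are $1$, and the convention says that both sides use the same measure on the same torus. This includes the normalization $\vol I(\OO)=1$ of \cite[5.1]{BWW}. Singular elements are reached in \cite[7.9]{BWW} through germ expansions. That principle yields identities with Kottwitz signs and compatible measures, and we understand the singular case in this standard sense.

\para{Masses}\label{mass}
Let a compact group $\Gamma$ act with finitely many orbits on a set $\XX$ of semisimple elements, the stabilizers $\Gamma_x$ being open in the centralizers. The {\em mass} of $\XX$ is
\[
\sum_{x\in\Gamma\backslash\XX}e(I_x)/\vol(\Gamma_x).
\]
Breaking the integrals in (\ref{defST}) into double cosets, we see that $\ST_\delta(1,\tilde G)$ is the mass, under $G(\OO)$, of the set of elements of $\tilde G(\OO)$ which are $G(\bar F)$-conjugate to $\delta$. By the orbit--stabilizer relation a mass is multiplied by $d$ if $\Gamma$ is replaced by a subgroup of index $d$, or $\XX$ by an equivariant $d$-fold cover.

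\section{Gauss integrals}\label{Gauss}

\para{The Weil index}\label{Weil}
We recall two facts from \cite{We} and \cite[\S1]{JL}. Let $\beta$ be a nondegenerate symmetric or alternating form on an $F$-vector space, and $dv$ the self-dual measure for $\psi\circ\beta$. Let $B(v,w)=\beta(Av,w)$ be nondegenerate and symmetric, and $Q(v)=\frac12B(v,v)$. If a lattice $M$ contains its $B$-dual, then
\begin{equation}\label{W1}
\int_{w+M}\psi(Q(v))\,dv=\begin{cases}\lambda(Q)\,|\det A|^{-1/2}&w\in M,\\0&w\notin M.\end{cases}
\end{equation}
(For the second line, translate by the dual lattice.) The number $\lambda(Q)$ has modulus $1$ and is a character of the Witt group.

Secondly, let $E/E^+$ be a quadratic extension of finite extensions of $F$, with quadratic character $\chi$. If $\mathsf h$ is a nondegenerate hermitian form of rank $r$ over $E$, then
\begin{equation}\label{W2}
\lambda\bigl(\tr_{E^+/F}\mathsf h(v,v)\bigr)=\lambda_E^{\,r}\,\chi(\det\mathsf h),
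\end{equation}
where $\lambda_E$ does not depend on $\mathsf h$.

\para{Elliptic classes}\label{ell}
Throughout this chapter $f\in\OO[x]$ is monic, even and separable of degree $2k>0$, with $f\equiv x^{2k}\bmod\varpi$. Let $y$ be the class of $x$ in $E=F[x]/(f)$. It is invertible and topologically nilpotent. The involution $\bar y=-y$ has eigenspaces $E^\pm$. We assume that $f$ is {\em elliptic}, i.e.\ that each field factor of $E=\prod E_i$ is stable under the involution. Then $T=\{t\in E: t\bar t=1\}$ is compact. Let $\chi_i$ be the quadratic character of $E_i/E_i^+$.

An invertible $c\in E^-$ defines a symplectic form $\omega_c(a,a')=\tr_{E/F}(ca\bar a')$ on $E$, for which $y$ is skew. Let $\CC=\prod\CC_i$, where $\CC_i$ represents the two classes of $E_i^-\setminus\{0\}$ modulo norms. The triples $(E,\omega_c,y)$ with $c\in\CC$ represent the conjugacy classes in $\mathfrak{sp}_{2k}(F)$ with characteristic polynomial $f$. Put
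\begin{align*}
N_C(f)&=\sum_{c\in\CC}\#\{\text{$y$-stable self-dual lattices in }(E,\omega_c)\},\\
N_B(f)&=\sum_{j}\#\{\text{$X_j$-stable self-dual lattices in }F^{2k+1}\},
\end{align*}
where the $X_j$ represent the conjugacy classes in $\so_{2k+1}(F)$ with characteristic polynomial $xf$. Both groups act transitively on self-dual lattices. So these finite numbers are the stable orbital integrals of the characteristic functions of $\mathfrak{sp}_{2k}(\OO)$ and $\so_{2k+1}(\OO)$, for $\vol T=1$. Note that $\nu\CC$ is a set of representatives of the same kind as $\CC$.

\para{The kernel}
Let $L=\varpi^{-\ell}\OO_E$, with $\ell$ so large that $\varpi^{-1}L^\vee\subset L$, where $L^\vee$ is the dual of $L$ for any of the $\omega_c$, $c\in\CC$. Finitely many further lower bounds on $\ell$ will be imposed below.

Let $\Lambda$ be a unimodular symmetric lattice of any rank, $V=\Lambda\otimes F$ and $X\in\so(\Lambda)$. The form of $V$ extends to a hermitian form $\langle\ ,\ \rangle$ on $V\otimes_FE$. The alternating form $\beta_c=\tr_{E/F}(c\langle\ ,\ \rangle)$ is the tensor product of the form of $V$ with $\omega_c$. The operators $X$ and $y$ commute and are skew for $\beta_c$. With the self-dual measure for $\beta_c$ we define
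\begin{gather*}
Q(v)=\tfrac12\beta_c\bigl((y-X)v,v\bigr)=\tr_{E^+/F}\bigl(c\langle(y-X)v,v\rangle\bigr),\\
K_c(\Lambda,X)=\int_{\Lambda\otimes L}\psi(Q(v))\,dv,\qquad K=\frac12\sum_{c\in\CC}(K_c+K_{\nu c}).
\end{gather*}
Multiplying the form of $\Lambda$ by a unit has the same effect as multiplying $c$ by this unit, and squares of units have no effect. Hence $K$ does not change when the form is multiplied by a unit.

\begin{lemma}\label{inv}
If $X_1$ is invertible on $\Lambda_1$, then $K(\Lambda_0\oplus\Lambda_1,X_0\oplus X_1)=K(\Lambda_0,X_0)$.
\end{lemma}
\pf Each $K_c$ is multiplicative in orthogonal sums, so we must show that $K_c(\Lambda,X)=1$ for invertible $X$. The operator $X^{-1}y$ is topologically nilpotent. Hence $y-X$ is an automorphism of $\Lambda\otimes L$ and of $\Lambda\otimes L^\vee$, and (\ref{W1}) gives $K_c=\lambda(Q)$. As $p\ne2$, the binomial series defines $S=(1-X^{-1}y)^{1/2}$. It commutes with $X$ and is self-adjoint for $\beta_c$. Therefore $Q(v)=-\frac12\beta_c(XSv,Sv)$. The form $\beta_c(X\cdot,\cdot)$ is a tensor product of two alternating forms, hence hyperbolic. So $\lambda(Q)=1$.\qed

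\begin{lemma}\label{van}
Let $\Lambda$ have odd rank, and let $\Omega\subset\so(\Lambda)$ be a compact set containing no element whose characteristic polynomial is divisible by $f$. Then $K=0$ on $\Omega$ for large $\ell$.
\end{lemma}
\pf The integral $K_c$ is a product of integrals over the spaces $V\otimes E_i$, and so $\sum_{c\in\CC}K_c$ is a product of sums over the $\CC_i$. For each element of $\Omega$ there is an $i$ such that $y-X$ is invertible on $V\otimes E_i$, for all $X$ in a compact neighbourhood of this element. For large $\ell$, formula (\ref{W1}) applies to the $i$-th integral on the whole neighbourhood. The two elements of $\CC_i$ give hermitian forms of odd rank which differ by a non-norm. By (\ref{W2}) their contributions cancel. The same holds for $\nu\CC$, and finitely many neighbourhoods cover $\Omega$.\qed

\para{The integrals $M_n$}
For $a\in\{0,1,\nu\}$ put $\varphi_a(X)=\psi(-a\tr(X^2)/2\varpi)$. We take $\Lambda=\OO^{2n+1}$ with the sum of squares, give $\so_{2n+1}(\OO)$ the volume $1$, and define
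\[
M_n(a)=\int_{\so_{2n+1}(\OO)}K(X)\,\varphi_a(X)\,dX .
\]

\begin{lemma}[small rank]\label{small}
For large $\ell$ we have $M_n(0)=0$ if $n<k$, and $M_k(0)=s\,\rho_k\,N_B(f)$ with a complex number $s$ of modulus $1$.
\end{lemma}
\pf The first claim is Lemma \ref{van}. Now let $V=F^{2k+1}$.

\step{1}{Localization}
For each $j$ we have $V=Fe\oplus E$, where $X_j$ acts by $0$ and $y$, and the form on $E$ is $\tr_{E/F}(b_ja\bar a')$ with $b_j\in E^+$. For $z\in E^-$ let $X_j(z)$ act by $0$ and $z$. These operators are polynomials in $X_j$, and they form the Lie algebra of its centralizer $T$. Fix a Haar measure $dz$ on $E^-$, and give $T$ the associated measure $dt$.

Let $\aaa\subset E^-$ be a sufficiently small lattice and let $z$ vary in $y+\aaa$. Then $\OO[X_j(z)]=\OO[X_j]$. The maps $(g,z)\mapsto gX_j(z)g^{-1}$ on $\SO(V)/T\times(y+\aaa)$ are injective with disjoint open images. If $\pm x_1,\dots,\pm x_k$ are the roots of $f$, their Jacobian has the absolute value
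\[
D=\prod_i|x_i|^2\prod_{i<i'}|x_i^2-x_{i'}^2|^2=|N_{E/F}(yf'(y))|^{1/2}.
\]
The images contain all $X$ whose characteristic polynomial is divisible by $f$. By Lemma \ref{van}, $K$ vanishes on the rest of $\so_{2k+1}(\OO)$ for large $\ell$. The measure on $\SO(V)$ associated with $dX$ gives $\SO_{2k+1}(\OO)$ the volume $\rho_k$. Hence
\begin{equation}\label{Weyl}
M_k(0)=\frac{\rho_kD}{\vol T}\sum_j\sum_{\Lambda'}\int_{y+\aaa}K(\Lambda',X_j(z))\,dz,
\end{equation}
where $\Lambda'$ runs over the $X_j$-stable self-dual lattices. We will show that each of these finitely many integrals equals $s\vol(T)/D$.

\step{2}{The nondegenerate part}
We have an orthogonal decomposition $V\otimes E=U\oplus U'$ into the kernel and the image of $y-X_j$. The kernel is $U=E\varepsilon$, where $\varepsilon\in E\otimes E$ is the idempotent of the diagonal, on which the two actions of $E$ agree. Thus $X_j(z)\varepsilon=z\varepsilon$ and
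\[
\langle\varepsilon,\varepsilon\rangle=\tr_{E\otimes E/E}\bigl((b_j\otimes1)\varepsilon\bigr)=b_j .
\]
The module $U'$ is free of rank $2k$ over $E$. On it $y-X_j$ has determinant $(xf)'(y)=yf'(y)$, and $y-X_j(z)$ has a determinant close to this. Put $M=\Lambda'\otimes L$. We integrate first along $U'$, using (\ref{W1}) for the cosets of $M\cap U'$. For large $\ell$ we get
\begin{equation}\label{split}
K_c(\Lambda',X_j(z))=\frac{s}{D}\int_{u\varepsilon\in M}\psi\Bigl(\tr_{E^+/F}\bigl((y-z)\,\xi(u)\bigr)\Bigr)du,\qquad \xi(u)=c\,b_j\,u\bar u,
\end{equation}
where $s=\lambda(Q|U')$.

We check that $s$ does not depend on $c$, $z$ or $j$. Since $V$ has discriminant $1$, the hermitian form underlying $Q|U'$ has determinant $c^{2k}\,yf'(y)/b_j$ modulo norms, and $c^{2k}=(-1)^k(c\bar c)^k$. By (\ref{W2}), $s$ is a constant times $\prod_i\chi_i(b_j)$. Again by (\ref{W2}), this product is a constant times the Weil index of the quadratic space $e^\perp=E$. The discriminant of this space does not depend on $b_j$, because $N_{E/F}(b_j)$ is a square. Hence the line $Fe$, and by Witt cancellation also $e^\perp$, is independent of $j$ up to isometry.

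\step{3}{The degenerate part}
Let $\aaa^*\subset E^-$ and $d\xi$ be dual to $\aaa$ and $dz$ for the pairing $\psi(\tr_{E^+/F}(z\xi))$. The set $\{u:\xi(u)\in\aaa^*\}$ is compact, since $f$ is elliptic. For large $\ell$ the condition $u\varepsilon\in M$ therefore holds on it, and (\ref{split}) gives
\[
\int_{y+\aaa}K_c(\Lambda',X_j(z))\,dz=\frac sD\vol(\aaa)\,\vol\{u:\xi(u)\in\aaa^*\}.
\]
For invertible $u$ the subspaces $uE^-\varepsilon$ and $uE^+\varepsilon$ are complementary Lagrangians of $U$. The first is tangent to the fibre $uT$ of $\xi$. For $r\in E^+$ the derivative of $\xi$ in the direction $ur$ is $2r\xi$, and
\[
\beta_c(uz\varepsilon,ur\varepsilon)=\tr_{E^+/F}(z\cdot2r\xi)\qquad(z\in E^-).
\]
Hence the self-dual measure is $du=dt\,d\xi$. As $c$ runs over $\CC$, or over $\nu\CC$, the sets $\xi(E^\times)$ partition the invertible elements of $E^-$. The sum over $c$ is thus $\frac sD\vol(\aaa)\vol(\aaa^*)\vol(T)=\frac sD\vol(T)$. Inserting this into (\ref{Weyl}) proves the lemma.\qed

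\begin{lemma}[large rank]\label{large}
Fix a large $\ell$.
\begin{itemize}
\item[(a)] $\lim_{n\to\infty}M_n(0)=N_C(f)$.
\item[(b)] For $a\in\{1,\nu\}$ we have $|M_n(a)|\le A\,q^{-n(2n+1)/2}\,q^{2kn}$, with $A$ independent of $n$.
\end{itemize}
\end{lemma}
\pf Fix $c$ and write $\omega=\omega_c$, $m=2n+1$ and $v=(t_1,\dots,t_m)\in L^m$. Then
\[
Q(v)=\tfrac12\sum_i\omega(yt_i,t_i)+\sum_{i<j}X_{ij}\,\omega(t_i,t_j),\qquad
\varphi_a(X)=\prod_{i<j}\psi(aX_{ij}^2/\varpi).
\]
Integrating first over $X$ we obtain
\begin{equation}\label{Fub}
\int K_c\,\varphi_a\,dX=\int_{L^m}\prod_i\psi\bigl(\tfrac12\omega(yt_i,t_i)\bigr)\prod_{i<j}g_a\bigl(\omega(t_i,t_j)\bigr)\,dv,
\end{equation}
where $g_a(w)=\int_\OO\psi(ax^2/\varpi+xw)\,dx$. Here $g_0=1_\OO$, and $|g_a|=q^{-1/2}\,1_{\varpi^{-1}\OO}$ for a unit $a$.

Let $d=0$ in case (a) and $d=1$ in case (b). The integrand is supported on the set where all $\omega(t_i,t_j)$ lie in $\varpi^{-d}\OO$. This set is the union of the $N^m$, where $N$ runs over the lattices between $\varpi^{-d}L^\vee$ and $L$ on which $\varpi^d\omega$ is integral: given $v$, take $N=\varpi^{-d}L^\vee+\sum\OO t_i$. There are finitely many such $N$, and they do not depend on $m$. From $N\subset\varpi^{-d}N^\vee$ and $\vol N\cdot\vol N^\vee=1$ we get $\vol N\le q^{dk}$. This proves (b).

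In case (a), a lattice $N$ which is not self-dual has volume $<1$, and so has the intersection of two different $N$. Therefore (\ref{Fub}) equals
\[
\sum_{N=N^\vee\subset L}\Bigl(\int_N\psi\bigl(\tfrac12\omega(yt,t)\bigr)\,dt\Bigr)^m+o(1).
\]
The inner integral is $1$ if $yN\subset N$. Otherwise the integrand is not constant, and the integral has modulus $<1$. For large $\ell$ all $y$-stable self-dual lattices lie in $L$, and (a) follows by summing over $c$.\qed

\section{Comparison between $\SO_{2n+1}$ and $\Sp_{2n}$}\label{BCchap}

We keep $f$ as in (\ref{ell}) and fix $\ell$ so large that Lemmas \ref{small} and \ref{large} hold.

\begin{lemma}\label{Fit}
There is one formal power series $R(\zeta)$ such that, for all three $a\in\{0,1,\nu\}$,
\[
\sum_{n\ge0}M_n(a)\,\frac{\zeta^n}{\rho_n}=R(\zeta)\cdot\sum_{n\ge0}\Bigl(\int_{\so_{2n+1}(\OO)}\varphi_a\,dX\Bigr)\frac{\zeta^n}{\rho_n}.
\]
\end{lemma}
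\pf Choose $r\ge1$ such that $\varpi^r\omega_c$ is integral on $L$ for all $c\in\CC$. Then $K$ and $\varphi_a$ depend only on the reduction of $(\Lambda,X)$ modulo $\varpi^r$. For a function $\Phi$ of such reduced pairs let $Z_m(\Phi)$ be the sum of $\Phi(\Lambda,X)/|\Aut(\Lambda,X)|$ over the isomorphism classes of pairs of rank $m$.

For $m=2n+1$ there are two forms, each with an orthogonal group of order $2\rho_nq^{rn(2n+1)}$. If $\Phi$ is invariant under scaling the form, as $K$ and $\varphi_a$ are, we thus have
\[
Z_{2n+1}(\Phi)=\rho_n^{-1}\int_{\so_{2n+1}(\OO)}\Phi\,dX .
\]
By Fitting's lemma each pair is canonically an orthogonal sum $(\Lambda_0,X_0)\oplus(\Lambda_1,X_1)$ with $X_0$ nilpotent and $X_1$ invertible, and its automorphism group is the product of those of the summands. The rank of $\Lambda_1$ is even. We have $\varphi_a(X)=\varphi_a(X_1)$, and $K(X)=K(X_0)$ by Lemma \ref{inv}. For $\Phi=K$ and for $\Phi=1$ it follows that
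\[
\sum_nZ_{2n+1}(\Phi\varphi_a)\,\zeta^n=\sum_nZ_{2n+1}(\Phi\,1_{\rm nil})\,\zeta^n\cdot\sum_nZ_{2n}(\varphi_a1_{\rm inv})\,\zeta^n ,
\]
where $1_{\rm nil}$ and $1_{\rm inv}$ are the characteristic functions of the two kinds of pairs. The first factor on the right is independent of $a$, and for $\Phi=1$ its constant term is $1$. Let $R$ be the quotient of the first factors for $\Phi=K$ and $\Phi=1$.\qed

\begin{prop}\label{key}
$N_B(f)=N_C(f)$.
\end{prop}
\pf The Gauss sum $g=\int_\OO\psi(x^2/\varpi)\,dx$ satisfies $g^2=\epsilon/q$ with $\epsilon=\pm1$. Put $\alpha=\epsilon g/q$. Then
\[
\int\varphi_1\,dX=g^{n(2n+1)}=q^{-n(n-1)}\alpha^n,\qquad\int\varphi_\nu\,dX=(-g)^{n(2n+1)}=q^{-n(n-1)}(-\alpha)^n .
\]
We use Euler's identity
\[
\theta(w):=\sum_{n\ge0}q^{-n(n-1)}\frac{w^n}{\rho_n}=\prod_{i\ge0}(1+q^{-2i}w).
\]
If $S_a(\zeta)$ denotes the left hand side in Lemma \ref{Fit}, then
\[
S_1(\zeta)=R(\zeta)\,\theta(\alpha\zeta),\qquad S_\nu(\zeta)=R(\zeta)\,\theta(-\alpha\zeta).
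\]
Lemma \ref{large}(b) says that $|M_n(a)|\le A\,q^{-n(n-1)}|q^{2k}\alpha|^n$ for $a=1,\nu$. So $S_1$ and $S_\nu$ are entire functions, and
\[
|S_1(\zeta)|\le A\,\theta(q^{2k}|\alpha\zeta|)=A\,\theta(|\alpha\zeta|)\prod_{i=1}^k(1+q^{2i}|\alpha\zeta|).
\]
The functions $\theta(\alpha\zeta)$ and $\theta(-\alpha\zeta)$ have no common zero. Hence $R$ is entire as well. On the circles $|\alpha\zeta|=q^{2d+1}$, $d\in\mathbb N$, we have
\[
\frac{|\theta(\alpha\zeta)|}{\theta(|\alpha\zeta|)}\ \ge\prod_{j\in\mathbb Z,\ j\text{ odd}}\frac{|1-q^j|}{1+q^j}\ >0 .
\]
Thus $R(\zeta)=O(|\zeta|^k)$ on these circles. By Liouville's theorem $R$ is a polynomial of degree at most $k$.

Now take $a=0$, so that $S_0(\zeta)=R(\zeta)\sum\zeta^n/\rho_n$. By Lemma \ref{small} the series $S_0$ begins with the term $sN_B(f)\,\zeta^k$. Hence $R(\zeta)=sN_B(f)\,\zeta^k$, which means that
\[
M_n(0)=s\,N_B(f)\,\frac{\rho_n}{\rho_{n-k}}\qquad(n\ge k).
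\]
Letting $n\to\infty$ we get $N_C(f)=sN_B(f)$ from Lemma \ref{large}(a). Both numbers are nonnegative and $|s|=1$, so they are equal.\qed

\para{Germs}\label{germ}
For singular elements we need the following consequence of the Shalika germ expansion and of Rogawski's computation \cite{Ro} of the germ at the identity; see \cite[\S3]{Ko}.

Let $g$ be a semisimple element of a connected reductive $F$-group, with connected centralizer $I$. Let $T\subset I$ be an elliptic maximal torus, let $Z\in\operatorname{Lie}T$ be regular for $I$, and let $\phi$ be a test function. For large $j$ the stable orbital integral of $\phi$ at $g\exp(\varpi^{2j}Z)$ is a polynomial in $q^j$, with constant term
\[
c(I,T)\cdot\ST_g(\phi).
\]
The constant $c(I,T)$ is nonzero and multiplicative in products. It depends only on $T$, on $I$ up to inner twist, and on their measures, taken compatibly on inner forms.

\begin{thm}\label{BC}
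Let $P\in\OO[x]$ be symplectic with $P\equiv(x-1)^{2n}\bmod\varpi$. There are semisimple $u\in\SO_{2n+1}(F)$ and $v\in\Sp_{2n}(F)$ with characteristic polynomials $(x-1)P$ and $P$, and any such elements satisfy
\[
\ST_u(1,\SO_{2n+1})=\ST_v(1,\Sp_{2n}).
\]
In particular $(BC_n)$ holds for all $n$.
\end{thm}
\pf By Steinberg's theorem \cite{St}, a semisimple class defined over $F$ in a simply connected split group has an $F$-point. This gives $v$. It also gives $u$, because a topologically unipotent class in $\SO_{2n+1}$ has a unique topologically unipotent lift to $\Spin_{2n+1}$ (compare \cite[5.4]{BWW}).

\step{1}{Elliptic elements}
Let $P$ be separable. The Cayley transform $X=(u-1)(u+1)^{-1}$ commutes with conjugation and satisfies $\OO[X]=\OO[u]$, and the same holds for $v$. So we have to compare the stable orbital integrals of the characteristic functions of $\so_{2n+1}(\OO)$ and $\mathfrak{sp}_{2n}(\OO)$ at the polynomials $xf$ and $f$. Here $f$ is even, separable and $\equiv x^{2n}\bmod\varpi$. The case $n=0$ is trivial, and the case of elliptic $f$ is Proposition \ref{key}.

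\step{2}{Regular elements}
If $f$ is not elliptic, then $f=\pm f_1(x)f_1(-x)f_2(x)$ with $f_2$ even and $f_1$ of degree $r>0$. The kernels of $f_1(X)$ and $f_1(-X)$ are isotropic and dual to each other. Hence $X$ can be conjugated into the Lie algebra of the Levi subgroup $M=\GL_r\times\SO_{2(n-r)+1}$, resp.\ $M=\GL_r\times\Sp_{2(n-r)}$, with first component of characteristic polynomial $f_1$. This gives a bijection between the conjugacy classes in the stable class of $X$ and those in the stable class of the second component.

Let $MN$ be the parabolic subgroup and $\mathfrak n=\operatorname{Lie}N$. By the Iwasawa decomposition and the substitution $g\mapsto gXg^{-1}-X$ from $N$ to $\mathfrak n$, the orbital integral of $X$ is $|\det(\ad X|\mathfrak n)|^{-1}$ times the corresponding integral for $M$. The roots in $\mathfrak n$ are the same for both groups, except that $x_i$ is replaced by $2x_i$. So the two factors agree, and the claim follows by induction on $n$.

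\step{3}{Singular elements}
The centralizers of $u$ and $v$ have the form $\SO(V_1)\times U$ and $\Sp_{2r}\times U'$. Here $\dim V_1=2r+1$, and $U,U'$ are products of unitary and general linear groups which are inner forms of each other. Choose an elliptic maximal torus $T'$ of $U$ and transfer it to $U'$, together with a regular element of its Lie algebra. In the first factors choose regular elliptic elements of the Lie algebras with characteristic polynomials $xf_0$ and $f_0$. They have the same centralizer $T_0$.

The elements built from these data as in (\ref{germ}) are regular, topologically unipotent and $BC$-matching. By Step 2 their stable orbital integrals agree. Comparing constant terms and cancelling $c(U,T')=c(U',T')$, we obtain
\[
c(\SO_{2r+1},T_0)\,\ST_u(1,\SO_{2n+1})=c(\Sp_{2r},T_0)\,\ST_v(1,\Sp_{2n}).
\]
In the special case $n=r$, $u=1$, $v=1$ both orbital integrals are $1$. Hence the two constants are equal, and the theorem follows.\qed

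\section{Topological Jordan decomposition}\label{Jordan}

\para{Masses of lattices}
For a monic polynomial $P$ let $m^+(P)$, resp.\ $m^-(P)$, be the mass of the triples $(\Lambda,b,\gamma)$. Here $b$ is a unimodular symmetric, resp.\ alternating, form on the lattice $\Lambda$, and $\gamma$ is an isometry of $\Lambda$, semisimple over $F$, with characteristic polynomial $P$. That is, we sum $e(I)/\vol\Aut(\Lambda,b,\gamma)$ over isomorphism classes. Similarly let $m^0(P)$ be the mass of the unimodular bilinear forms $(\Lambda,h)$ for which $\gamma_h$ is semisimple with characteristic polynomial $P$. By (\ref{mass}) we have
\begin{equation}\label{Spmass}
\ST_\eta(1,\Sp_{2n})=m^-(P)
\end{equation}
for a semisimple $\eta$ with characteristic polynomial $P$. In the same way $m^+((x-1)P)$, for symplectic $P$, is the mass of the semisimple elements of $\SO_{2n+1}(\OO)$ with characteristic polynomial $(x-1)P$. Indeed there are two forms, which are proportional, and $\SO$ has index $2$ in $\Or$.

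All these masses vanish unless $P\in\OO[x]$ and the roots of $P$, with their multiplicities, are stable under inversion. We assume this from now on. By Hensel's lemma
\[
P=P_+P_-P_*,
\]
where $P_\pm$ is congruent to a power of $x\mp1$ and $P_*(\pm1)$ are units. If $P$ is symplectic, so are the three factors.

\begin{lemma}\label{dec}\
\begin{itemize}
\item[(a)] $m^\star(P)=m^\star(P_+)\,m^\star(P_-)\,m^\star(P_*)$ for $\star\in\{+,-,0\}$.
\item[(b)] $m^0(P_+)=m^+(P_+)$, \ $m^0(P_-)=m^-(P_-)$ \ and \ $m^0(P_*)=m^+(P_*)=m^-(P_*)$.
\item[(c)] If $P$ is symplectic, then $m^+((x\mp1)P_\pm)=m^-(P_\pm)$.
\end{itemize}
\end{lemma}
\pf (a) The three idempotents of $\OO[x]/(P)$ given by the factorization are invariant under $x\mapsto x^{-1}$. They therefore split each object canonically into an orthogonal sum $\Lambda_+\oplus\Lambda_-\oplus\Lambda_*$. Automorphism groups, signs and measures are the products of those of the summands.

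(b) The operator $1\pm\gamma$ is invertible on $\Lambda_\pm$, and both operators are invertible on $\Lambda_*$. So (\ref{bil}) gives bijections between the objects which preserve the automorphism groups.

(c) For the upper sign this is Theorem \ref{BC}. For the lower sign replace $\gamma$ by $-\gamma$.\qed

\section{Comparison between $\PGL_{2n+1}$ and $\Sp_{2n}$}

\begin{thm}\label{PGL}
Matching semisimple elements $\delta\in\PGL_{2n+1}(F)\Theta$ and $\eta\in\Sp_{2n}(F)$ satisfy
\[
\ST_\delta(1,\widetilde{\PGL}_{2n+1})=\ST_\eta(1,\Sp_{2n}).
\]
\end{thm}
\pf Let $P$ be as in (\ref{match}). The left hand side is the mass, under $\PGL_{2n+1}(\OO)$, of the forms $h$ counted by $m^0((x-1)P)$, taken up to scalars.

The orbit of the class of $h$ lifts to the $\GL_{2n+1}(\OO)$-orbits of $h$ and $\nu h$. These are different, as their determinants show. If $g\,h\,\tran g=\kappa h$, then $\kappa^{2n+1}=(\det g)^2$, so that $\kappa$ is a square. Hence the stabilizer of the class of $h$ is $\Aut(h)/\{\pm1\}\simeq\Aut(h)\cap\SL_{2n+1}$, which has half the volume of $\Aut(h)$. The two factors $2$ cancel, and the left hand side is $m^0((x-1)P)$.

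If $P\notin\OO[x]$ both sides are $0$. Otherwise Lemma \ref{dec} gives
\[
m^0((x-1)P)=m^+((x-1)P_+)\,m^-(P_-)\,m^-(P_*)=m^-(P),
\]
and we conclude by (\ref{Spmass}).\qed

\begin{cor}
The fundamental lemma for the stable lift from $\Sp_4$ to $\widetilde{\PGL}_5$ holds for all matching semisimple elements and all $p\ne2$.
\end{cor}

\section{Comparison between $\GL_{2n}\times\GL_1$ and $\GSpin_{2n+1}$}

\para{The spinor norm}\label{spin}
The map $\GSpin_{2n+1}(\OO)\to\SO_{2n+1}(\OO)$ is surjective with kernel $\OO^\times$. The multiplier is the square on this kernel, and modulo squares it induces the spinor norm $\sn$. The spinor norm of an element of $\SO$ does not change when the form is scaled. By Zassenhaus \cite{Za}, $\sn(\sigma)=\det\frac{1+\sigma}2$ for $\sigma\in\SO(b)$ with $1+\sigma$ invertible. In even rank we have $\sn(-1)=\det b$. Applying the formula to $-\sigma$, we get in even rank
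\begin{equation}\label{Zas}
\sn(\sigma)\equiv\det b\cdot\det(1-\sigma)\quad\text{modulo squares, if $1-\sigma$ is invertible.}
\end{equation}

\begin{thm}\label{GSpin}
Let $G=\GL_{2n}\times\Gm$. Matching semisimple elements $\delta\in G(F)\Theta$ and $\eta\in\GSpin_{2n+1}(F)$ satisfy
\[
\ST_\delta(1,\tilde G)=\ST_\eta(1,\GSpin_{2n+1}).
\]
\end{thm}
\pf Let $(P,\mu)$ be the invariants of (\ref{match}). We may assume that $P\in\OO[x]$ and $\mu\in\OO^\times$, since otherwise both sides vanish.

\step{1}{Removing the centre}
Let $\XX_G$ and $\XX_H$ be the sets of integral semisimple elements with invariants $(P,\mu)$ on the two sides. They consist of the integral points in the geometric classes of $\pm\delta$ and of $\pm\eta$, where $-(h,a)=(h,-a)$. Since matching is a bijection, there is either one class on each side or two on each side. Multiplication by the central element $-1$ preserves masses. So it suffices to show that $\XX_G$ and $\XX_H$ have the same mass.

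On both sides the central $\OO^\times$ acts trivially and has volume $1$. The set $\XX_G$ is a double cover of the set of forms $h$ counted by $m^0(P(-x))$ with $\det h\equiv\mu$ modulo squares. By (\ref{spin}), $\XX_H$ is a double cover of the set of semisimple $\sigma\in\SO_{2n+1}(\OO)$ with characteristic polynomial $(x-1)P$ and $\sn(\sigma)\equiv\mu$. We must therefore compare the part of $m^0(P(-x))$ where $\det h\equiv\mu$ with the part of $m^+((x-1)P)$ where $\sn(\sigma)\equiv\mu$.

\step{2}{Decomposition}
On the first side put $\sigma=-\gamma_h$. On both sides write $\Lambda=\Lambda_+\oplus\Lambda'$ as in Lemma \ref{dec}(a), where $\sigma$ is topologically unipotent on $\Lambda_+$ and has characteristic polynomial $P_-P_*$ on $\Lambda'$.

On $\Lambda_+$ the form $h$ corresponds by (\ref{bil}) to $\sigma$ together with the alternating form $h(\cdot,(1+\sigma)\cdot)$. The determinant of this form is a square, and so is $\det(1+\sigma)\equiv2^{\deg P_+}\bmod\varpi$. Hence $\det h$ is a square on $\Lambda_+$. On the orthogonal side $\sigma|\Lambda_+$ is a square in $\SO(\Lambda_+)$, so its spinor norm is trivial. Thus $\Lambda_+$ has no influence on the conditions, and it contributes the factors $m^-(P_+)$ and $m^+((x-1)P_+)$. These are equal by Lemma \ref{dec}(c).

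On $\Lambda'$ the form $h$ corresponds to $\sigma$ together with the symmetric form $b=h(\cdot,(1-\sigma)\cdot)$. This is a bijection onto the objects $(\Lambda',b,\sigma)$ of the orthogonal side, and it preserves automorphism groups. By (\ref{Zas}) it carries $\det h$ to $\sn(\sigma)$. So the contributions of $\Lambda'$ are equal as well.\qed

\section{Comparison between $\SO_{2n+2}$ and $\Sp_{2n}$}\label{ChapSO}

\begin{thm}\label{SO}
Let $\eta\in\Sp_{2n}(F)$ be semisimple.
\begin{itemize}
\item[(a)] If $\eta$ matches the semisimple element $\delta\in\Or_{2n+2}(F)$ of determinant $-1$, then
\[
\ST_\delta(1,\widetilde{\SO}_{2n+2})=\ST_\eta(1,\Sp_{2n}).
\]
\item[(b)] If there is no such $\delta$, then $\ST_\eta(1,\Sp_{2n})=0$.
\end{itemize}
\end{thm}
\pf Let $P$ be the characteristic polynomial of $\eta$. We may again assume that $P\in\OO[x]$. By Lemma \ref{dec},
\[
m^+((x^2-1)P)=m^+((x-1)P_+)\,m^+((x+1)P_-)\,m^+(P_*)=m^-(P).
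\]
For a triple counted on the left, the summand $\Lambda_+$ has odd rank. Multiplying the form on $\Lambda_+$ by $\nu$ preserves the automorphism group and interchanges the two discriminants of $\Lambda$. Hence the split lattice carries half of the mass. Passing from $\Or_{2n+2}(\OO)$ to $\SO_{2n+2}(\OO)$ doubles it again.

So the integral semisimple elements with characteristic polynomial $(x^2-1)P$ have the mass $m^-(P)$ under $\SO_{2n+2}(\OO)$. By (\ref{match}) they are exactly the integral elements matching $\eta$. Together with (\ref{mass}) and (\ref{Spmass}) this proves (a). In case (b) their set is empty, and so $m^-(P)=0$.\qed

\end{document}
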